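\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Capacity Region of 3-Receiver Vector Gaussian Broadcast Channels with Arbitrary Message Sets to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity region of the vector Gaussian broadcast channel is known when all messages are private, and when there are two receivers. With three receivers it has remained open even for degraded message sets. We determine it to within a constant number of bits per transmit antenna, for all channel matrices and powers, with a separate message for each of the seven subsets of receivers. The channel behaves like seven noiseless multicast links together with an eighth link on which the receivers see $a$, $b$ and $a+b$. The eight link rates are explicit log-determinants, and our inner and outer bounds differ by at most $2.5$ bits per antenna on each link. The same method gives the exact seven-message capacity region of every 3-receiver linear deterministic channel. It also shows that the inner bound of Nair and El Gamal for degraded message sets is within a constant gap of the Gaussian capacity. No description of this kind exists for four receivers: with two degraded message sets, the degrees of freedom of one explicit channel already determine the Katz--Tao sums-differences exponent.
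\end{abstract}

\section{Introduction}
A transmitter with several antennas often serves overlapping audiences. One stream is wanted by all receivers, another by some of them, and others by a single receiver. With three receivers there are seven possible audiences. Degraded message sets are the case in which the audiences are nested. At what rates can the messages be delivered together?

K\"orner and Marton \cite{km} solved the nested problem for two receivers. Nair and El Gamal \cite{neg} showed that the obvious extension of that solution to three receivers is not optimal. They gave larger inner bounds based on indirect decoding, and asked how good these are for deterministic and vector Gaussian channels.

The vector Gaussian capacity region is known for private messages \cite{wss}, for two receivers \cite{gn}, and for 3-receiver classes in which one receiver is a degraded version of another \cite{cl}. Exact answers in general look difficult, since superposition coding \cite{ny} and Marton's inner bound \cite{hll} can both be improved by coding over pairs of letters. More is known without noise. Prabhakaran, Diggavi and Tse \cite{pdt} treated degraded message sets on linear deterministic channels. Grokop and Tse \cite{gt} solved the seven-message problem for three receivers connected to the sender by independent noiseless links; see also \cite{slc,spd}. General message sets are also studied in \cite{rom}. We know of no earlier constant-gap result for the general 3-receiver vector Gaussian channel with common messages.

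We prove that, with $t$ transmit antennas and all seven messages, the capacity region $\mathcal C$ satisfies
\[
\cP\big((c-2.5t)^+,(d-2.5t)^+\big)\ \subseteq\ \mathcal C\ \subseteq\ \cP(c,d).
\]
Here $\cP$ is a polytope with 22 fixed constraints, and $c$ and $d$ are eight numbers computed from the channel matrices. This is an approximation in the sense of Etkin, Tse and Wang \cite{etw}. We do not determine the exact Gaussian region.

The main idea is to treat Gaussian observations like subspaces. Adding precision matrices plays the role of the span, and adding noise covariances plays the role of the intersection. The converse uses these intersections as auxiliary receivers, in the spirit of \cite{aux}. The code places each signal below the noise of the receivers that do not want it, as in \cite{etw,lys}, and uses dirty paper coding \cite{costa} for the last layer.

Section~\ref{s:def} contains the definitions, and Section~\ref{s:main} proves the main result (Theorem~\ref{t:main}). Section~\ref{s:special} treats degraded message sets (Proposition~\ref{p:deg}) and linear deterministic channels (Theorem~\ref{t:lin}). Section~\ref{s:more} shows what changes with four or more receivers (Theorem~\ref{t:four}).

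\section{Definitions}\label{s:def}
The channel has input $X\in\mathbb R^t$ and outputs
\[
Y_k=H_kX+Z_k,\qquad Z_k\sim\mathcal N(0,I),\qquad k=1,2,3,
\]
where the real matrices $H_k$ are arbitrary and known to all. For each nonempty $S\subseteq\{1,2,3\}$ there is a message $M_S$, uniform on $[1,2^{nR_S}]$ and wanted by the receivers in $S$. The messages are independent. A code maps them to an input $X^n$ of average power at most $P$, and receiver $k$ estimates $V_k=(M_S:k\in S)$ from $Y_k^n$. The capacity region $\mathcal C$ is the closure of the set of rate vectors for which the error probability can be made to vanish.

Logarithms are to base 2, $\kappa=t/2$, and $(i,j,k)$ is any ordering of $(1,2,3)$. For positive definite matrices let
\[
\rho(a)=\tfrac12\log\det a,\qquad a:b=(a^{-1}+b^{-1})^{-1}=a-a(a+b)^{-1}a .
\]
The \emph{parallel sum} $a:b$ is commutative and associative, and satisfies \cite{ad}
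\begin{gather}
a:b\preceq a,\qquad a:b\preceq \tfrac14(a+b),\qquad (a+b):(a'+b')\succeq (a:a')+(b:b'),\label{e:par}\\
\rho(a)+\rho(b)=\rho(a+b)+\rho(a:b).\label{e:mod}
\end{gather}

Put $G_k=I+(P/t)H_k^TH_k$ and
\begin{gather*}
r_k=\rho(G_k),\qquad r_{ij}=\rho(G_i+G_j),\qquad r=\rho(G_1+G_2+G_3),\\
m_{ij}=\rho(G_i:G_j),\qquad m=\rho(G_1:G_2:G_3).
\end{gather*}
The eight \emph{link rates} are
\begin{equation}\label{e:links}
c_k=r-r_{ij},\qquad c_{ij}=m_{ij}-m,\qquad c_{123}=m+\kappa\log3,\qquad d=(d^*)^+,
\end{equation}
where
\[
d^*=r_{12}+r_{13}+r_{23}-r_1-r_2-r_3-r+m .
\]
All eight are nonnegative; for $c_{123}$, note that $G_1:G_2:G_3\succeq I/3$. By \eqref{e:mod},
\begin{equation}\label{e:sum}
r_k=c_k+c_{ik}+c_{jk}+m+d^*,\qquad r_{ij}=r_i+r_j-c_{ij}-m,\qquad r=r_{ij}+c_k.
\end{equation}

For any nonnegative $c=(c_S)$ and $d$, let $\cP(c,d)$ be the set of nonnegative vectors $(R_S)$ such that
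\begin{equation}\label{e:poly}
\sum_S w_SR_S\le\sum_S w_Sc_S+w_\Delta d
\end{equation}
for every row of the following table and every ordering $(i,j,k)$.
\[
\begin{array}{c|ccc|ccc|c|c|l}
\text{row}&w_i&w_j&w_k&w_{jk}&w_{ik}&w_{ij}&w_{123}&w_\Delta&\\ \hline
1&1&0&0&0&1&1&1&1& r_i\\
2&1&1&0&1&1&1&1&2& r_{ij}\\
3&1&1&1&1&1&1&1&2& r\\
4&1&1&1&2&1&1&2&2& r+m+c_{jk}\\
5&2&2&2&3&3&2&3&4& 2r+m+c_{jk}+c_{ik}\\
6&3&3&3&4&4&4&4&6& 3r+m+c_{jk}+c_{ik}+c_{ij}\\
7&2&1&1&2&2&2&2&3& r+r_i+c_{jk}\\
8&1&1&1&2&2&2&2&3& r_1+r_2+r_3-m\\
9&2&2&1&2&2&2&3&4& r+r_{ij}+m\\
10&2&2&2&2&2&2&3&4& 2r+m
\end{array}
\]
The last column will be used in the converse. By \eqref{e:sum}, it is the right side of \eqref{e:poly} with $m$ in place of $c_{123}$ and $d^*$ in place of $d$.

\section{Capacity of the 3-Receiver Vector Gaussian Broadcast Channel}\label{s:main}

\begin{theorem}\label{t:main}
For all $H_1,H_2,H_3$ and $P$, the link rates \eqref{e:links} satisfy
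\[
\cP\big((c-2.5t)^+,(d-2.5t)^+\big)\subseteq\mathcal C\subseteq\cP(c,d),
\]
where the subtraction and the positive part are taken in each coordinate.
\end{theorem}

\noindent{\em Remarks:}
\begin{enumerate}
\item If $R\in\cP(c,d)$, then $(R-45t)^+\in\mathcal C$. Indeed, the weights in each row sum to at most 18 times the least positive weight. So each left side in \eqref{e:poly} either becomes zero or falls at least as much as the right side. If all seven rates exceed $10t/3$, it suffices to subtract $10t/3$, because $3w_\Delta\le\sum_Sw_S$.
\item The converse uses only the total power, while the code has covariance at most $(P/t)I$. After a change of input coordinates, the theorem therefore also holds under a covariance constraint or per-antenna constraints.
\item When $d=0$, rows 5--7 are redundant and $\cP$ is the region of \cite{gt}.
\end{enumerate}

In the proof we rescale the input so that $P=t$. We write $N_k=G_k^{-1}\preceq I$ and $N=N_1+N_2+N_3$. Thus $r_k=-\rho(N_k)$, $m_{ij}=-\rho(N_i+N_j)$ and $m=-\rho(N)$.

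\subsection{Converse}
Take a sequence of codes with vanishing error probability. Terms that tend to zero with $n$ are omitted. For each positive definite $a$, introduce an auxiliary receiver
\[
Y_a=X+a^{-1/2}Z,\qquad Z\sim\mathcal N(0,I).
\]
For a collection $W$ of messages, of total rate $R(W)$, define
\begin{align*}
\phi_W(a)&=\tfrac1nI(X^n;Y_a^n|W),\\
\psi_W(a)&=\phi_W(a)-\rho(a)=\tfrac1nh(Y_a^n|W)-\kappa\log2\pi e,\\
\eps(W|a)&=\tfrac1nH(W|Y_a^n)=R(W)-\phi(a)+\phi_W(a).
\end{align*}
The subscript is dropped when $W$ is empty. Let $\eta=\kappa\log(4/3)$. We need three facts.

\begin{itemize}
\item[(F1)] If $a\preceq b$, then $\phi_W(a)\le\phi_W(b)$, $\psi_W(a)\ge\psi_W(b)$ and $\eps(W|a)\ge\eps(W|b)$.
\item[(F2)] $\psi(G_k)\le\kappa$ and $\eps(V_k|G_k)=0$.
\item[(F3)] $\phi_W(a+b)+\phi_W(a:b)\le\phi_W(a)+\phi_W(b)+\eta$.
\end{itemize}

Fact (F1) holds because $Y_a$ is distributed as $Y_b$ plus independent noise. For (F2), the average power of $Y_{G_k}$ is at most $2t$. Also $H_kN_kH_k^T\preceq I$, so $Y_k$ is a degraded version of $Y_{G_k}$ and Fano's inequality applies.

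For (F3), $Y_a$ is equivalent to $a^{1/2}X+Z$, which makes sense for semidefinite $a$ too. Observations with independent noises are jointly equivalent to one observation whose matrix is the sum of theirs. Let $f=a:b$, and take independent observations with matrices $f$, $a-f$ and $b-f$. Their conditional independence given $X^n$ yields
\[
\phi_W(a+b-f)+\phi_W(f)\le\phi_W(a)+\phi_W(b).
\]
By (F1) and \eqref{e:par},
\[
\phi_W(a+b)-\phi_W(a+b-f)\le\rho(a+b)-\rho(a+b-f)\le\eta,
\]
which proves (F3).

From the definitions, (F1), (F3) and \eqref{e:mod} we obtain
\begin{align}
R(W)&\le\phi(a)+\eps(W|a),\label{e:a}\\
\eps(W|a)&\le\eps(W|b)+\phi(b)-\phi(a)\qquad(a\preceq b),\label{e:b}\\
\eps(W|a:b)+\psi(a:b)&\le\eps(W|a)+\eps(W|b)+\psi(a)+\psi(b)-\psi(a+b)+\eta.\label{e:c}
\end{align}
Let $M$ denote all seven messages. Put $G=G_1+G_2+G_3$, $g_{ij}=G_i:G_j$ and $g=G_1:G_2:G_3$.

\medskip\noindent{\em Rows 1--3.} By (F1), (F2) and \eqref{e:a},
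\begin{equation}\label{e:cut}
R(V_i)\le r_i+\psi(G_i),\qquad R(V_i\cup V_j)\le r_{ij}+\psi(G_i+G_j),\qquad R(M)\le r+\psi(G),
\end{equation}
and each $\psi$ term is at most $\kappa$.

Let $s=r-R(M)$ and $s_{ij}=\min\{s,\ r_{ij}-R(V_i\cup V_j)\}$. Then \eqref{e:cut} and (F1) give $-\psi(a)\le s$ for all $a\preceq G$, and $-\psi(G_i+G_j)\le s_{ij}$. Both $i$ and $j$ decode $W_{ij}=(M_{ij},M_{123})$, so \eqref{e:c} gives
\begin{equation}\label{e:key}
\eps(W_{ij}|g_{ij})+\psi(g_{ij})\le\psi(G_i)+\psi(G_j)+s_{ij}+\eta.
\end{equation}
Thus, when the sum rate is close to $r$, whatever two receivers both decode is nearly determined by their intersection.

\medskip\noindent{\em Rows 4--6.} Take $\ell\in\{1,2,3\}$ of the three pairs, and let $W$ be the union of their $W_{ij}$. With sums over these pairs, \eqref{e:a}, \eqref{e:b} and \eqref{e:key} give
\begin{align*}
R(W)&\le\phi(g)+\sum\big[\eps(W_{ij}|g_{ij})+\phi(g_{ij})-\phi(g)\big]\\
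&\le m+\sum c_{ij}+\ell(s+\eta)+\sum\big[\psi(G_i)+\psi(G_j)\big]-(\ell-1)\psi(g).
\end{align*}
Every $\psi(G_i)$ is at most $\min\{\kappa,\psi(g)\}$. Hence
\[
\ell R(M)+R_{123}+\sum R_{ij}\le\ell r+m+\sum c_{ij}+(\ell+1)\kappa+\ell\eta.
\]

\noindent{\em Row 7.} Since $M_{jk}$ is independent of $V_i$,
\[
R_{jk}\le\eps(W_{jk}|g_{jk})+\phi_{V_i}(g_{jk}).
\]
The first term is at most $s+\kappa+\eta$, by \eqref{e:key} and $\psi(G_j)\le\psi(g_{jk})$. For the second, (F1) and (F2) give
\[
\phi_{V_i}(g_{jk})\le c_{jk}+\phi_{V_i}(g)\le c_{jk}+\phi_{V_i}(G_i)\le c_{jk}+r_i+\kappa-R(V_i).
\]
Hence $R(M)+R(V_i)+R_{jk}\le r+r_i+c_{jk}+2\kappa+\eta$.

\medskip\noindent{\em Row 8.} Let $W=(M_{12},M_{13},M_{23},M_{123})$. Apply submodularity of entropy to $V_1,V_2$, and then to $V_1\cup V_2,V_3$. The two intersections that appear have union $W$, so
\[
\eps(M|g)+\eps(W|g)\le\sum_k\eps(V_k|g).
\]
By \eqref{e:a} and \eqref{e:b},
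\[
R(M)+R(W)\le2\phi(g)+\sum_k\big[\phi(G_k)-\phi(g)\big]\le r_1+r_2+r_3-m+2\kappa.
\]

\noindent{\em Rows 9 and 10.} Apply \eqref{e:c} with $a=g_{ij}$ and $b=G_k$, and then \eqref{e:key}:
\[
R_{123}\le m+\psi(g)+\eps(M_{123}|g)\le m+s+s_{ij}+3\kappa+2\eta.
\]
The two terms in the definition of $s_{ij}$ give the two rows.

\medskip
In every row we have bounded $\sum_Sw_SR_S$ by the last column of the table plus $w_{123}(\kappa+\eta)$. Since $\kappa+\eta=\kappa\log(8/3)\le c_{123}-m$ and $d^*\le d$, this proves $\mathcal C\subseteq\cP(c,d)$.

\subsection{Achievability}
We first build eight links, and then code over them. A \emph{pipe} $[S]$ carries a message to all receivers in $S$. A \emph{triangle} $\Delta$ can be divided into parts, each run in one of two modes. Per unit of its rate, the modes are as follows.
\begin{itemize}
\item[(T1)] It carries three messages of rate $1/2$, one to each pair of receivers.
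\item[(T2)] For a chosen $k$, it carries a message of rate 1 to receiver $i$ and another to receiver $j$. Receiver $k$ can find either message once it is told the other.
\end{itemize}
A channel \emph{supports} $(c,d)$ if, for every such division, some random code runs the seven pipes and the triangle together at rates arbitrarily close to $c_S$ and $d$. The error probability, averaged over the code, must vanish uniformly in the messages.

\begin{lemma}\label{l:net}
If a channel supports $(c,d)$, then its capacity region contains $\cP(c,d)$.
\end{lemma}

The proof is in the Appendix. The next lemma estimates the rate of one layer.

\begin{lemma}\label{l:rate}
Let the input be the sum of a Gaussian signal of covariance $\theta B$ and independent Gaussian interference of covariance $B'$, with $\theta B+B'\preceq I$. Suppose that $N_k+B'\preceq\alpha L$ and $\alpha\ge\theta$. Then the mutual information between the signal and $Y_k$ is at least
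\[
\rho(L+B)-\rho(L)-\kappa\log(2\alpha/\theta).
\]
\end{lemma}
\begin{IEEEproof}
Let $A=H_k^TH_k$ and $T=\theta B+B'$. The mutual information is
\[
\tfrac12\log\det(I+AT)-\tfrac12\log\det(I+AB').
\]
We have $I+T^{1/2}G_kT^{1/2}\preceq2(I+T^{1/2}AT^{1/2})$ and $A\preceq G_k$. So it is at least
\[
\rho(N_k+B'+\theta B)-\rho(N_k+B')-\kappa\ \ge\ \rho(\alpha L+\theta B)-\rho(\alpha L)-\kappa .
\]
Finally, $\alpha L+\theta B\succeq\theta(L+B)$.
\end{IEEEproof}

\medskip\noindent{\em Code Generation:}
Put $\Lambda_k=N_i:N_j$ and $Q_k=N_k:(N_i+N_j)$. Let $X$ be the sum of ten independent centered Gaussian vectors with the following covariances:
\[
X_{123}\sim\tfrac14I,\qquad X_{ij}\sim\tfrac1{10}N_k,\qquad D_k\sim\tfrac1{10}Q_k,\qquad X_k\sim\tfrac1{10}\Lambda_k.
\]
By \eqref{e:par}, $\sum Q_k\preceq N$ and $\sum\Lambda_k\preceq N/2$. The last nine covariances therefore sum to at most $N/4\preceq\frac34I$, and $X$ has covariance at most $I$.

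Generate independent i.i.d.\ codebooks for $X_{123}$, the $X_{ij}$ and the $D_k$, and let $X'$ be the sum of these seven signals. For a triangle of rate $\hat d$ in mode (T1), each $D$ codebook has rate $\hat d/2$. In mode (T2), $D_i$ and $D_j$ have rate $\hat d$, and $D_k$ has a single codeword. Different modes use different blocks.

For the pipe $[k]$, generate a binned codebook for $U_k=X_k+\Gamma_kX'$. By vector dirty paper coding \cite{costa}, \cite[Ch.~9]{ek}, the matrix $\Gamma_k$ can be chosen so that
\[
I(U_k;Y_k)-I(U_k;X')=I(X_k;Y_k|X').
\]

\noindent{\em Encoding:}
The sender selects the seven codewords that form $X'$. For $k=1,2,3$ in turn, it then selects a sequence $U_k^n$ in the required bin that is jointly typical with all earlier choices. Given $X'$, the variable $U_k$ is independent of the earlier variables, so bins of rate just above $I(U_k;X')$ suffice. It sends $X'+\sum_k(U_k-\Gamma_kX')$.

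\medskip\noindent{\em Decoding and Analysis of Error Probability:}
We use the covering and packing lemmas, with the usual quantization and power back-off for Gaussian channels \cite{ek}. By symmetry, the error probability averaged over the code does not depend on the messages. Each rate below is bounded by Lemma~\ref{l:rate}.

\begin{enumerate}
\item Every receiver decodes $X_{123}$, treating the rest as noise. Take $\theta=1/4$, $B=I$, $L=N/3$ and $\alpha=15/4$. The rate is at least
\[
-\rho(N/3)-\kappa\log30=c_{123}-\kappa\log30.
\]

\item After removing $X_{123}$, receivers $i$ and $j$ decode $X_{ij}$, treating the rest as noise. From here on $\theta=1/10$. Take $B=N_k$ and $L=N_i+N_j$. The other two pair signals have total covariance $\theta L$. By \eqref{e:par}, the three $Q$'s sum to at most $2L$ and the three $\Lambda$'s to at most $\frac54L$. So we may take $\alpha=1.425$, and the rate is at least $c_{ij}-\kappa\log28.5$.

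\item Suppose receiver $k$ knows $X_{123}$, $X_{ik}$, $X_{jk}$ and $D_j$, and wants $D_i$. Each of $X_{ij},D_k,X_i,X_j$ has covariance at most $\theta N_k$. So we may take $B=Q_i$, $L=N_k+\Lambda_k$ and $\alpha=1.4$.

Since $\Lambda_k=(G_i+G_j)^{-1}$, we have $c_k=\rho(N_k+\Lambda_k)-\rho(N_k)$. Then \eqref{e:sum} gives
\begin{equation}\label{e:d}
d^*=\rho(N_k+N_i)+\rho(N_k+N_j)-\rho(N)-\rho(N_k+\Lambda_k).
\end{equation}
The two Schur complements of $\left[\begin{smallmatrix}N_k+N_i&N_i\\N_i&N\end{smallmatrix}\right]$ give
\[
\rho(N)+\rho(N_k+Q_i)=\rho(N_k+N_i)+\rho\big(N_k+N_j+(N_k:N_i)\big).
\]
Hence $\rho(L+B)-\rho(L)\ge\rho(N_k+Q_i)-\rho(L)\ge d^*$, and
\begin{equation}\label{e:tri}
I(D_i;Y_k|X_{123},X_{ik},X_{jk},D_j)\ge\hat d:=(d-\kappa\log28)^+
\end{equation}
for every ordering $(i,j,k)$.

In mode (T1), receiver $k$ decodes $D_i$ and $D_j$ jointly. Their rates sum to $\hat d$, so \eqref{e:tri} implies all three multiple access constraints. Thus $D_k$ reaches the pair $\{i,j\}$. In mode (T2), $D_k$ is known to all. By \eqref{e:tri}, receiver $i$ decodes $D_j$, receiver $j$ decodes $D_i$, and receiver $k$ decodes either one given the other.

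\item Receiver $k$ decodes $U_k$. The interference in $I(X_k;Y_k|X')$ is $X_i+X_j$. Take $B=\Lambda_k$, $L=N_k$ and $\alpha=1.2$. The rate is at least $c_k-\kappa\log24$.
\end{enumerate}

Each loss is below $\kappa\log32=2.5t$. The channel therefore supports $((c-2.5t)^+,(d-2.5t)^+)$, and Lemma~\ref{l:net} completes the proof of Theorem~\ref{t:main}.

\section{Degraded Message Sets and Linear Deterministic Channels}\label{s:special}

\subsection{Degraded Message Sets}
Suppose that only $M_{123}$, $M_{12}$ and $M_1$ are present. Four inequalities then suffice, and so does the inner bound of Nair and El Gamal. As usual, we allow bits of one message to be sent as part of a message with a larger audience. Let $C_k=d+\sum_{S\ni k}c_S$.

\begin{proposition}\label{p:deg}
Every achievable triple satisfies
\begin{equation}\label{e:deg}
\begin{aligned}
R_{123}&\le C_3,&\qquad R_{123}+R_{12}+R_1&\le C_1,\\
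R_{123}+R_{12}&\le C_2,& 2R_{123}+R_{12}+R_1&\le C_2+C_3+c_1.
\end{aligned}
\end{equation}
Conversely, if $R\ge0$ satisfies \eqref{e:deg}, then $(R-13t)^+$ is achieved by the inner bound of \cite[Theorem~2]{neg} with jointly Gaussian variables.
\end{proposition}
\begin{IEEEproof}
The inequalities are rows 1 and 4. For the other direction, let $X$ be the sum of independent Gaussian vectors $\xi_0,\xi_1,\xi_2,\xi_3$ with covariances $I/4$, $\Lambda_1/4$, $N_3/4$, $N_2/4$. Put $U_1=\xi_0$, $U_2=(\xi_0,\xi_2)$ and $U_3=(\xi_0,\xi_3)$.

Since $I(U_2;U_3|U_1)=0$, the scheme of \cite[Sec.~V-B]{neg} achieves $(s_0,s_2,s_1+s_3)$ whenever each sum below is at most the mutual information beside it.
\[
\begin{array}{l|l|l|l}
\text{sum}&\text{information}&\text{estimate}&\text{nominal value}\\ \hline
s_0+s_3&I(U_3;Y_3)&r_3&C_3\\
s_0+s_2&I(U_2;Y_2)&r_2&C_2\\
s_2&I(U_2;Y_2|U_1)&r_2-m_{23}&C_2-c_{23}-c_{123}\\
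s_1&I(X;Y_1|U_2,U_3)&c_1&c_1\\
s_1+s_2&I(X;Y_1|U_3)&r_1-m_{13}&f_2:=c_1+c_{12}+d\\
s_1+s_3&I(X;Y_1|U_2)&r_1-m_{12}&f_3:=c_1+c_{13}+d\\
s_1+s_2+s_3&I(X;Y_1|U_1)&r_1-m&C_1-c_{123}\\
s_0+s_1+s_2+s_3&I(X;Y_1)&r_1&C_1
\end{array}
\]
By Lemma~\ref{l:rate} with $\theta=1/4$, $L=N_k$ and $\alpha=3/2$, each information is at least its estimate minus $\kappa\log12$. By \eqref{e:par},
\[
(N_k+N_i):(N_k+N_j)\succeq\tfrac12(N_k+\Lambda_k),
\]
so \eqref{e:mod} and \eqref{e:d} give $d^*\ge-\kappa$. Each nominal value therefore exceeds the estimate by at most $\kappa\log6$, and exceeds the information by at most $\kappa\log72$.

We first meet the nominal constraints. Let $\sigma_0\le\sigma_1\le\sigma_2$ be the partial sums of $(R_{123},R_{12},R_1)$, and set
\begin{align*}
s_0&=\max\{\sigma_0,\ c_{23}+c_{123},\ \sigma_1-f_2\},& s_2&=\min\{C_2-s_0,\ f_2\},\\
s_1&=\min\{c_1,\ f_2-s_2\},& s_3&=\min\{C_3-s_0,\ f_3-s_1,\ C_1-c_{123}-s_1-s_2\}.
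\end{align*}
By \eqref{e:deg} and $C_1\le C_3+f_2$, we have $s_0\le\min\{C_2,C_3\}$, so all four are nonnegative. They meet the first seven nominal constraints, and $s_0+s_2\ge\max\{\sigma_1,\ c_{12}+c_{123}\}$.

We claim that their total is at least $\sigma_2$. If $s_3$ equals its second or third term, the total is at least $C_1$. Otherwise it is $\min\{C_3+f_2,\ C_2+C_3+c_1-s_0\}$. The first of these is at least $C_1$. The second is at least $\sigma_2$ by \eqref{e:deg} when $s_0=\sigma_0$, and is at least $C_1$ for the other two values of $s_0$.

Decrease $s_1,s_3,s_2,s_0$, in this order, until the total equals $\sigma_2$. Now all eight nominal constraints hold, with $s_0\ge\sigma_0$ and $s_0+s_2\ge\sigma_1$. Replacing each $s_l$ by $(s_l-\kappa\log72)^+$ meets the true constraints. It lowers each partial sum by at most $4\kappa\log72<13t$.
\end{IEEEproof}

\subsection{Linear Deterministic Channels}
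Let $Y_k=H_kX$ over a finite field $\mathbb F$, and let $\cL_k$ be the row space of $H_k$. Define $r_k,r_{ij},r,m_{ij},m$ as in Section~\ref{s:def}, with $\cL_k$ in place of $G_k$, intersection in place of parallel sum, and $\rho(\cL)=\dim\cL\cdot\log|\mathbb F|$. Define the link rates by \eqref{e:links} with $\kappa=0$.

\begin{theorem}\label{t:lin}
The capacity region of a 3-receiver linear deterministic broadcast channel with all seven messages is $\cP(c,d)$.
\end{theorem}
\begin{IEEEproof}
For a subspace $a$, let $Y_a$ list the values at $X$ of the linear forms in $a$. Then \eqref{e:mod} and (F1)--(F3) hold with $\kappa=\eta=0$, and the converse applies unchanged.

For achievability we use the classical decomposition of three subspaces. Choose a basis $B_{123}$ of $\cL_1\cap\cL_2\cap\cL_3$, and extend it by $B_{ij}$ to a basis of $\cL_i\cap\cL_j$. Choose a basis $B_k$ of $\cL_k$ modulo $\cL_k\cap(\cL_i+\cL_j)$. Choose a basis $(a_s)$ of $\cL_1\cap(\cL_2+\cL_3)$ modulo $(\cL_1\cap\cL_2)+(\cL_1\cap\cL_3)$, and pick $b_s\in\cL_2$ with $a_s+b_s\in\cL_3$.

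These forms span $\cL_1+\cL_2+\cL_3$. In units of $\log|\mathbb F|$, the set $B_S$ has $c_S$ elements and there are $d^*=d$ indices $s$. By \eqref{e:sum} the number of forms is $r$, so they are independent and the sender can set their values freely.

The forms in $B_S$ give the pipe $[S]$. For each $s$, the receivers see $a_s$, $b_s$ and $a_s+b_s$, which gives mode (T2). For (T1), send the symbols $\mu_{12},\mu_{13},\mu_{23}$ over two channel uses as
\[
a_s=(\mu_{12},\ \mu_{12}+\mu_{13}),\qquad b_s=(\mu_{23}-\mu_{12},\ -\mu_{12}),\qquad a_s+b_s=(\mu_{23},\ \mu_{13}).
\]
The channel supports $(c,d)$, and Lemma~\ref{l:net} applies.
\end{IEEEproof}

\medskip\noindent{\em Remark:}
Fix real matrices $H_k$ and let $P\to\infty$. Up to constant factors in the semidefinite order, $G_k$ equals $I+P\Pi_k$, where $\Pi_k$ projects onto $\cL_k$. Sums of such matrices correspond to sums of subspaces. Taking inverses shows that parallel sums correspond to intersections. So each link rate is $\frac12\log P$ times the corresponding dimension, plus $O(1)$. Theorem~\ref{t:main} thus gives the degrees of freedom of every 3-receiver channel in terms of eight dimensions.

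\section{Channels with More Than 3 Receivers}\label{s:more}
Let $K\ge3$. Let $\pi_1,\dots,\pi_K$ be pairwise linearly independent linear forms on $\mathbb R^2$, where $\pi_2,\dots,\pi_K$ have integer coefficients. Their \emph{sums-differences exponent} is
\[
\beta=\sup\frac{H(\pi_1(A,B))}{\max_{k\ge2}H(\pi_k(A,B))},
\]
where the supremum is over nonconstant, finitely supported random vectors $(A,B)\in\mathbb Z^2$. The arithmetic Kakeya conjecture states that integer forms can make $\beta$ arbitrarily close to 1 \cite{gr}.

Consider the Gaussian channel with input $(a,b,u_2,\dots,u_K)$ and unit noise on each output. Receiver 1 sees $\pi_1(a,b)$ and all the $u_l$. Receiver $k\ge2$ sees $\pi_k(a,b)$ and the $u_l$ with $l\ne k$. Call the channel matrices $H_k$. A message $M_0$ is wanted by all receivers, and $M_1$ by receiver 1 only. Let $\mathcal D$ be the set of limits, as $P\to\infty$, of achievable pairs $(R_0,R_1)$ divided by $\frac12\log P$.

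\begin{theorem}\label{t:four}
We have
\[
\sup\Big\{\frac{\delta_1}{K-1-\delta_0}:\ (\delta_0,\delta_1)\in\mathcal D,\ \delta_0<K-1\Big\}\ge\beta,
\]
with equality if $\pi_1$ has integer coefficients.
\end{theorem}

The proof uses digit expansions and rounding, as in work on interference channels \cite{eo,wsv}.

\begin{IEEEproof}
For the lower bound, fix $(A,B)$. Let $h_k=H(\pi_k(A,B))$ and $h=\max_{k\ge2}h_k$. Let $V=\sum_{s<\ell}q^s(A_s,B_s)$ with i.i.d.\ digits. Choose $q$ so large that $\log q\ge\max\{h,h_1\}$, and that distinct strings $(\pi_1(A_s,B_s))_s$ give values of $\pi_1(V)$ separated by a constant independent of $\ell$.

Send $X=U+(V,0)$, where $U\sim\mathcal N(0,q^{2\ell}I)$ is independent of $V$. The power is $\Theta(q^{2\ell})$, and
\[
I(X;Y_1|U)\ge\ell h_1-O(1),\qquad I(U;Y_k)\ge\operatorname{rank}(H_k)\,\ell\log q-\ell h_k-O(1).
\]
The rank is $K$ for $k=1$ and $K-1$ otherwise. Superposition coding therefore puts the pair $(K-1-h/\log q,\ h_1/\log q)$ in $\mathcal D$. Its ratio is $h_1/h$.

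Now let all the forms be integral. Given a code, let $\bar X$ be the coordinatewise integer part of $X^n$. Then $Y_k^n=H_k\bar X+E+Z_k^n$, where $E$ has bounded entries. Hence
\begin{gather*}
H(H_k\bar X|Y_k^n)\le H(\lfloor E+Z_k^n\rfloor)=O(n),\\
I(X^n;Y_k^n|H_k\bar X,M_0)\le h(E+Z_k^n)-h(Z_k^n)=O(n),
\end{gather*}
with constants independent of $P$. So $I(X^n;Y_k^n|M_0)=F_k+O(n)$, where $F_k=H(H_k\bar X|M_0)$. By Fano's inequality,
\[
nR_1\le F_1+O(n),\qquad nR_0\le n\tfrac{K-1}2\log P-F_k+O(n)\quad(k\ge2).
\]
It remains to show that $F_1\le\beta\max_{k\ge2}F_k$.

For $l\ge2$, pick a nonzero $v_l\in\mathbb Z^2$ with $\pi_l(v_l)=0$. From $\bar X$, form the list of the points $(\bar a,\bar b),\bar u_2v_2,\dots,\bar u_Kv_K$ at all $n$ times. Applying $\pi_k$ to every entry gives the same information as $H_k\bar X$. Concatenate independent lists, one drawn from the conditional law given each value of $M_0$. Call the entries $z_s$, and let $(A,B)=\sum_sq^sz_s$.

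For a large integer $q$, the value $\pi_k(A,B)$ determines every $\pi_k(z_s)$. Its entropy is then $F_k$ times the number of values of $M_0$. The definition of $\beta$ gives the claim.
\end{IEEEproof}

\medskip\noindent{\em Example:}
Take $K=4$, $\pi_2=a$, $\pi_3=b$, $\pi_4=a+b$ and $\pi_1=a-\gamma b$. For $\gamma=1$, $\beta$ is the exponent of Katz and Tao. It satisfies $1.77<\beta\le11/6$ \cite{lemm,kt}, and to our knowledge its value is unknown. For irrational $\gamma$, independent $A$ and $B$ uniform on a long interval give $\beta=2$.

These two channels therefore have different regions $\mathcal D$. Yet every subspace built from their row spaces by sums and intersections has the same dimension in both, because the forms $\pi_k$ span four distinct lines in a plane. By the remark after Theorem~\ref{t:lin}, all log-determinants of sums and parallel sums of the $G_k$ agree for the two channels up to $O(1)$. Hence Theorem~\ref{t:main} has no 4-receiver analogue in terms of these quantities, even with two degraded message sets and a gap of $o(\log P)$.

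\section{Conclusion}
Eight log-determinants determine the capacity region of the 3-receiver vector Gaussian broadcast channel, for every choice of message sets, to within a constant per transmit antenna. For linear deterministic channels the same polytope is exact. With four receivers, even the degrees of freedom for degraded message sets depend on the arithmetic of the channel matrices.

We have not optimized the constants, and decoding the layers jointly should reduce them. It is also natural to ask whether eight links still suffice when the receivers know some of the messages.

\appendices
\section{Proof of Lemma~\ref{l:net}}
We convert the available links into pipes of rates $R_S$. Suppose a conversion changes the rate of each pipe $[S]$ by $x_S$ and consumes an amount $d$ of the triangle. Define
\[
e_k=d-\sum_{S\ni k}x_S,\qquad e=e_1+e_2+e_3,\qquad z=x_{123}+e.
\]
The numbers $(x_1,x_2,x_3,e_1,e_2,e_3,z,d)$ are linear coordinates for $((x_S),d)$. We use the following moves.
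\[
\begin{array}{c|l|l}
&\text{move}&\text{nonzero coordinates}\\ \hline
1&[123]\to[ij]&e_k=1\\
2&[12]+[13]+[23]\to2[123]&z=2\\
3&2\Delta\to[12]+[13]+[23]&d=2\\
4&\Delta\to[i]+[j]&x_i=x_j=e_k=z=d=1\\
5&[ij]\to[i]&x_i=e_j=z=1\\
6&[i]+[j]\to[ij]&x_i=x_j=-1\\
7&\Delta+[k]\to[ik]+[jk]&x_k=-1,\ d=1\\
8&[k]+[ij]\to[123]&x_k=-1,\ z=1
\end{array}
\]
Moves 1 and 5 ignore a receiver, and moves 6 and 8 send one message twice. Move 2 sends two messages and their modulo-2 sum. These five moves come from \cite{gt}. Move 3 is (T1), and move 4 is (T2). Move 7 is (T2) with one of the two messages also sent on $[k]$.

Let $R\in\cP(c,d)$. Put $x_S=R_S-c_S$ and $x=x_1+x_2+x_3$. In the new coordinates, rows 1, 4, 9 and 10 read
\begin{equation}\label{e:feas}
e_i\ge0,\qquad x_i\le e_j+e_k,\qquad x_i+x_j\le e+d,\qquad x\le e+d.
\end{equation}
Rows 8, 7, 6, 5, 3 and 2 read, in this order,
\begin{equation}\label{e:z}
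z\ge\max\{0,\ \ x_i,\ \ x/2,\ \ x_i+x_j-e_k,\ \ x-d,\ \ x_i+x_j-x_k-d\}.
\end{equation}
We show that this vector is a nonnegative combination of moves. Moves 1--3 raise $e_k$, $z$ and $d$ separately. So it suffices to produce $x_1,x_2,x_3$ exactly with moves 4--8, treating $e_k$, $z$ and $d$ as budgets. Order the receivers so that $x_1\ge x_2\ge x_3$. Let $u_k=x_k^+$ and $u=u_1+u_2+u_3$. By \eqref{e:feas}, $u_i\le e_j+e_k$.

\medskip\noindent{\em Step 1.}
Use an amount $p_k$ of the move $\Delta\to[i]+[j]$. Maximize $p=p_1+p_2+p_3$ subject to $0\le p_k\le e_k$, $p_j+p_k\le u_i$ and $p\le d$. The dual program asks for a fractional cover of three points by subsets. Its vertices are integral, except for the one giving weight $1/2$ to each pair, because every other 0--1 matrix of order at most 3 has determinant $0$ or $\pm1$. Thus
\begin{equation}\label{e:p}
p=\min\{d,\ \ u/2,\ \ e,\ \ u_i+e_i,\ \ u_i+u_j\},
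\end{equation}
where the minimum also runs over the indices.

\medskip\noindent{\em Step 2.}
Supply the remaining $u_i-p_j-p_k$ by move 5, drawing on the budgets $e_j-p_j$ and $e_k-p_k$. By the supply--demand theorem, this is possible if $u_i\le e_j+e_k$ for each $i$ and $u-2p\le e-p$.

The last condition says that each term of \eqref{e:p} is at least $u-e$. For the term $d$ this follows from \eqref{e:feas}. For the others it follows from $u\le2e$, $u_j+u_k\le e+e_i$ and $u_k\le e$.

Steps 1 and 2 spend
\[
u-p=\max\{u-d,\ \ u/2,\ \ u-e,\ \ u_j+u_k-e_i,\ \ u_k\}
\]
of the budget $z$. We check with \eqref{e:z} that each term is at most $z$.
\begin{itemize}
\item The bound $u_k\le z$ is immediate.
\item The term $u_j+u_k-e_i$ appears in \eqref{e:z} if $x_j,x_k>0$, and otherwise is at most $u_1$. The term $u-e$ is no larger.
\item If $x_3>0$, then $u/2$ and $u-d$ appear in \eqref{e:z}. Otherwise $u/2\le u_1$ and $u-d\le\max\{u_1,\ x_1+x_2-x_3-d\}$.
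\end{itemize}

\noindent{\em Step 3.}
Let $v_k=(-x_k)^+$, so that $v_1\le v_2\le v_3$. If $v_3\le v_1+v_2$, move 6 in amounts $(v_i+v_j-v_k)/2$ produces all the negative parts.

Otherwise move 6 leaves $v=v_3-v_1-v_2$ at receiver 3. Remove $\min\{v,d-p\}$ of it by move 7, and the rest by move 8. If move 8 is needed, the total spent from $z$ is
\[
(u-p)+v-(d-p)=x_1+x_2-x_3-d\le z.
\]
This gives the required combination.

\medskip
A move may need a pipe that only another move produces, so we must also schedule them. Spend a small fraction of the time on a common-message code. This gives a small positive reserve of every pipe. Now perform the combination in many equal rounds. Before each round, the pipe rates equal the reserve plus a convex combination of $c$ and $R$. A sufficiently small round can therefore be carried out. A receiver of zero capacity causes no difficulty: by row 1 it wants nothing, and it can be treated as decoding the reserve.

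Encoding follows the moves in reverse order, and decoding follows them in forward order. The links may carry dependent messages, which is harmless because their error probability vanishes uniformly in the messages. Letting the reserve tend to zero shows that $R$ is in the capacity region. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{km} J.~K\"orner and K.~Marton, ``General broadcast channels with degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~23, 1977.
\bibitem{neg} C.~Nair and A.~El Gamal, ``The capacity region of a class of 3-receiver broadcast channels with degraded message sets,'' arXiv:0712.3327, 2007.
\bibitem{wss} H.~Weingarten, Y.~Steinberg, and S.~Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{gn} Y.~Geng and C.~Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
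\bibitem{cl} H.-F.~Chong and Y.-C.~Liang, ``The capacity region of the class of three-receiver Gaussian MIMO multilevel broadcast channels with two-degraded message sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{ny} C.~Nair and M.~Yazdanpanah, ``Sub-optimality of superposition coding region for three receiver broadcast channel with two degraded message sets,'' \emph{Proc. IEEE ISIT}, 2017.
\bibitem{hll} M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.
\bibitem{pdt} V.~Prabhakaran, S.~Diggavi, and D.~Tse, ``Broadcasting with degraded message sets: A deterministic approach,'' \emph{Proc. Allerton Conf.}, 2007.
\bibitem{gt} L.~Grokop and D.~Tse, ``Fundamental constraints on multicast capacity regions,'' arXiv:0809.2835, 2008.
\bibitem{slc} A.~Salimi, T.~Liu, and S.~Cui, ``Generalized cut-set bounds for broadcast networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
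\bibitem{spd} S.~Saeedi Bidokhti, V.~Prabhakaran, and S.~Diggavi, ``Capacity results for multicasting nested message sets over combination networks,'' arXiv:1411.2417, 2014.
\bibitem{rom} H.~P.~Romero, \emph{Fundamental Limits of Network Communication with General Message Sets: A Combinatorial Approach}, Ph.D. thesis, Univ. of Colorado Boulder, 2014.
\bibitem{etw} R.~Etkin, D.~Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{aux} A.~Gohari and C.~Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{lys} Z.~Li, S.~Yang, and S.~Shamai, ``On linearly precoded rate splitting for Gaussian MIMO broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021.
\bibitem{costa} M.~Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, 1983.
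\bibitem{ad} W.~N.~Anderson and R.~J.~Duffin, ``Series and parallel addition of matrices,'' \emph{J. Math. Anal. Appl.}, vol.~26, 1969.
\bibitem{ek} A.~El Gamal and Y.-H.~Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{gr} B.~Green and I.~Ruzsa, ``On the arithmetic Kakeya conjecture of Katz and Tao,'' \emph{Period. Math. Hungar.}, vol.~78, 2019.
\bibitem{eo} R.~Etkin and E.~Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{wsv} Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{lemm} M.~Lemm, ``New counterexamples for sums-differences,'' \emph{Proc. Amer. Math. Soc.}, vol.~143, 2015.
\bibitem{kt} N.~H.~Katz and T.~Tao, ``Bounds on arithmetic projections, and applications to the Kakeya conjecture,'' \emph{Math. Res. Lett.}, vol.~6, 1999.
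\end{thebibliography}
\end{document}
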